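\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Not}[equation]{Notation}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bfD}{{\bf D}}
\newcommand{\bfT}{{\bf T}}
\newcommand{\Mu}{\boldsymbol \mu}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
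\newcommand{\Nm}{\operatorname{N}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\fdeg}[2]{[{#1}\!:\!{#2}]}
\newcommand{\vv}[1]{\vert {#1} \vert}

\begin{document}
\title{Fontaine fields without extensions of group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; \, Secondary 11R37, 11S15, 14L15}
\keywords{Abelian varieties, everywhere good reduction, Tate module, ramification bounds, class field theory}

\begin{abstract}
We give a short proof of the criteria of Brumer and Kramer for a number field to admit no non-zero abelian variety with everywhere good reduction. Fontaine's ramification bound and Nakayama's lemma produce a character inside the 2-adic representation, and class field theory rules it out. Several of the original hypotheses turn out to be unnecessary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{Intro}

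By the theorem of Fontaine \cite{Fo} and Abrashkin \cite{Ab}, every non-zero abelian variety over $\Q$ has a prime of bad reduction. Brumer and Kramer \cite{BK}, whose terminology we adopt, study the number fields that share this property.

\begin{Def}
A number field is a {\em Fontaine field} if every abelian scheme over its ring of integers is zero.
\end{Def}

Some cyclotomic and real quadratic examples are due to Schoof \cite{Sch1,Sch2}; see also \cite{Ve}. Under GRH, the criteria of \cite{BK} yield 26847 Fontaine fields. Tchamitchian \cite{Tch} obtains examples by an analytic method, assuming conjectures on $L$-functions of abelian varieties.

By a {\em $2$-extension} we mean a Galois extension whose group is a pro-2 group.

\begin{Def}
An abelian scheme $A$ over the integers of a number field $K$ is {\em prosaic} if $K(A[2])/K$ is a 2-extension.
\end{Def}

The main theorems of \cite{BK} exclude prosaic abelian schemes. For suitable fields of small discriminant, ray class groups and Odlyzko's bounds then show that there are no others. Our purpose is to prove these theorems by a much shorter argument. We keep the following standing assumption; in \cite{BK}, the narrow class number is 1.

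\medskip

\noindent {\bf Hypothesis K}: \hspace{15 pt}
\fbox{\parbox{230 pt}{\centering The prime 2 is unramified in the ring of integers $\cO$ of $K$ and the narrow class number of $K$ is odd.}}

\medskip

\begin{Not}
The letters $\gp$ and $\gq$ denote primes of $K$ over 2, and $\infty$ is the product of the real places. The {\em witness field} $K^\gp$ is the compositum of the quadratic extensions of $K$ that are unramified at $\gp$ and have conductor dividing $4\infty$.
\end{Not}

The criteria involve a decomposition condition and a tower condition:
\begin{equation} \label{Conds}
\fbox{\begin{tabular}{l l}
$\bfD(\gp)\!:$ & $\gp$ splits in no quadratic extension of $K$ \\
 & of conductor dividing $4\infty$. \\[4 pt]
$\bfT(\gq)\!:$ & $K$ has no infinite abelian 2-extension \\
 & unramified outside $\gq$ and $\infty$.
\end{tabular}}
\end{equation}
Condition $\bfD(\gp)$ says that the Frobenius at $\gp$ generates $\Gal(K^\gp/K)$. In other words, either $K^\gp = K$, or $K^\gp/K$ is quadratic with $\gp$ inert.

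Theorem \ref{Main} asserts that under $\bfD(\gp)$ there is no non-zero prosaic abelian scheme in any of three cases: when $K^\gp = K$; when there are two primes over 2 and one satisfies $\bfT$; and when there are three and all satisfy $\bfT$. It contains Theorems 6.2, 6.4 and 6.5 of \cite{BK}. The first case no longer requires that there be at most three primes over 2, and the last no longer requires a splitting condition at a second prime.

The proof in \cite{BK}, extending Schoof's method, computes extension groups between the group schemes of order 2 over $\cO$. It uses them to sort the constituents of $A[2^n]$ into as many as eight layers, with a table of fifteen cases, and then bounds each layer. We replace all of this by one observation. Let $\Lambda$ be the $\Z_2$-algebra spanned by the Galois action on the Tate module. Then $\Lambda/2\Lambda$ comes from a finite flat group scheme killed by 2, so Fontaine's bound applies to it. By $\bfD(\gp)$ and Nakayama's lemma, the decomposition group at $\gp$ already spans $\Lambda$. Since $A$ is ordinary at $\gp$, that group stabilizes a line over $\ov{\Q}_2$, and hence so does the whole Galois group. Each of the three cases forbids the resulting character.

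The ramification bound is recalled in \S \ref{Ram}, the algebra $\Lambda$ is treated in \S \ref{Modules} and the proof ends in \S \ref{Prosaic}. The remaining sections are complements. In \S \ref{CFT}, we show that the tower condition is rarely needed and we reprove the test of \cite{BK} for all abelian schemes to be prosaic. In \S \ref{Comp}, we match our statements with their algorithm. No result of \cite{BK} is used in our proofs.

Several of the ideas have earlier sources. Lemma \ref{Decomp} is the opening step of \cite[Props.~2.10, 2.11]{BK}. Applying Nakayama's lemma to the span of a Galois image is a device of Faltings \cite[proof of Satz 5]{Fa}; see also \cite{Al}. The passage of finite flatness from a representation to the algebra it generates is familiar in deformation theory \cite{WWE}, following \cite{Ram}. The closest precedent for our use of Proposition \ref{Key} is \cite[Lemma 4.6]{BK2}, on semistable varieties over $\Q$, where a submodule of the Tate module stable under a subgroup of the Galois group is handled by means of a family of isogenous varieties. Studying the character of a stable line by class field theory is classical, as in \cite{Ser1}.

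\section{A consequence of the ramification bound} \label{Ram}

Write $G_K = \Gal(\ov{K}/K)$. For each $\gq$, fix a decomposition group $\cD_\gq \subseteq G_K$, with inertia group $\cI_\gq$. Ramification groups are numbered as in \cite[Ch.~IV]{Ser2}. Let $\chi\!: G_K \to \Z_2^\times$ be the cyclotomic character. Since 2 is unramified in $K$, we have $\chi(\cI_\gq) = \Z_2^\times$.

\begin{Not}
Let $\cF$ be the compositum of the finite Galois extensions of $K$ that are unramified at odd primes and whose upper ramification groups $G^\beta$ at primes over 2 vanish for all $\beta > 1$.
\end{Not}

Every finite Galois extension of $K$ in $\cF$ has these two properties, because the upper numbering passes to quotients. By \cite[XV, \S2]{Ser2}, a finite abelian extension of $K$ lies in $\cF$ exactly when its conductor divides $4\infty$. We need Fontaine's bound in the case $p=2$, $e=1$, $n=1$.

\begin{theo} {\rm \cite[Th\'eor\`eme A]{Fo}.} \label{Fontaine}
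The points of a commutative finite flat group scheme over $\cO$ killed by $2$ are defined over $\cF$.
\end{theo}

\begin{lem} \label{Decomp}
Assume $\bfD(\gp)$. If $L$ is a finite $2$-extension of $K$ in $\cF$, then $\cD_\gp$ maps onto $\Gal(L/K)$.
\end{lem}

\begin{proof}
Otherwise, the image lies in a subgroup of index 2. The fixed field of that subgroup is a quadratic extension of $K$ in $\cF$ in which $\gp$ splits, contrary to $\bfD(\gp)$.
\end{proof}

\section{The relevant Galois modules} \label{Modules}

Call a finite $G_K$-module {\em flat} if it is the module of $\ov{K}$-points of a commutative finite flat group scheme over $\cO$. Taking schematic closures shows that submodules and quotients of flat modules are flat \cite[\S 2.1]{Ray}. If 2 kills the module, then by flatness it kills the group scheme.

\begin{Not}
Let $A$ be a prosaic abelian scheme over $\cO$ of dimension $g \ge 1$, with 2-adic Tate module $T$ and Galois representation $\rho\!: G_K \to \GL(T)$. Let $\Lambda$ be the $\Z_2$-span of $\rho(G_K)$ in $\End(T)$.
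\end{Not}

The representation $\rho$ is unramified at odd primes. Its image is a pro-2 group, since $A$ is prosaic and the kernel of $\GL(T) \to \GL(T/2T)$ is pro-2.

\begin{lem} \label{Ord}
For each $\gq$, there is a $\cD_\gq$-stable submodule $T_\gq \subset T$ of rank $g$ such that $\cI_\gq$ acts by the scalar $\chi$ on $T_\gq$ and trivially on $T/T_\gq$.
\end{lem}

\begin{proof}
A 2-group acting on a finite $\F_2$-vector space preserves a full flag, so $A[2]$ is filtered by group schemes of order 2. By \cite{TO}, over the completion $\cO_\gq$ such a group scheme and its Cartier dual have equations $X^2 = aX$ and $X^2 = bX$, with $ab = 2$. As 2 is a uniformizer, $a$ or $b$ is a unit, so one of the two is \'etale. Thus the geometric fiber of $A[2]$ at $\gq$ has only $\Z/2\Z$ and $\Mu_2$ as constituents, which means that $A$ has ordinary reduction. The connected part of the 2-divisible group of $A$ over $\cO_\gq$ therefore has height $g$ and \'etale dual, and the quotient by it is \'etale. Take $T_\gq$ to be the Tate module of the connected part.
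\end{proof}

\begin{prop} \label{Key}
If $\bfD(\gp)$ holds, then $\rho(\cD_\gp)$ spans $\Lambda$ over $\Z_2$.
\end{prop}

\begin{proof}
Let $G_K$ act on $\End(T)$ by left multiplication through $\rho$. Then $\End(T) \simeq T^{2g}$ and $\Lambda$ is a submodule. Choose $n \ge 1$ so that $2^{n-1}$ kills the torsion of $\End(T)/\Lambda$. Then $\Lambda \cap 2^n\End(T) \subseteq 2\Lambda$, so $\Lambda/2\Lambda$ is a quotient of
$$
\Lambda/(\Lambda \cap 2^n \End(T)) \ \subseteq \ \End(T)/2^n\End(T) \ \simeq \ A[2^n](\ov{K})^{2g}.
$$
Hence $\Lambda/2\Lambda$ is flat, and its field of points $L$ lies in $\cF$ by Theorem \ref{Fontaine}. Moreover, $\Gal(L/K)$ is a quotient of $\rho(G_K)$, so it is a 2-group.

By Lemma \ref{Decomp}, each $\sigma$ in $G_K$ acts on $\Lambda/2\Lambda$ in the same way as some $\delta$ in $\cD_\gp$. Applying both to the class of 1 gives $\rho(\sigma) \equiv \rho(\delta) \pmod{2\Lambda}$. Thus $\rho(\cD_\gp)$ spans $\Lambda/2\Lambda$, and it spans the finitely generated $\Z_2$-module $\Lambda$ by Nakayama's lemma.
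\end{proof}

\section{Prosaic abelian schemes} \label{Prosaic}

For an odd prime $v$ of $K$, let $\Frob_v$ be an arithmetic Frobenius and $\Nm v$ the order of the residue field. By Weil's theorem \cite[\S 21]{Mu}, the eigenvalues of $\rho(\Frob_v)$ are algebraic numbers with all complex absolute values equal to $(\Nm v)^{1/2}$.

\begin{prop} \label{Char}
Assume $\bfD(\gp)$ and let $A$ be a non-zero prosaic abelian scheme over $\cO$. Then $G_K$ stabilizes a line in $T_\gp \otimes \ov{\Q}_2$. Let $\lambda$ be its character and put $\lambda' = \chi \lambda^{-1}$.
\begin{enumerate}[{\rm i)}]
\item Both $\lambda$ and $\lambda'$ are unramified at odd primes and have infinite pro-$2$ image.
\item The primes over $2$ are partitioned into non-empty sets $S$ and $S'$, with $\gp \in S$, such that the restriction of $(\lambda,\lambda')$ to $\cI_\gq$ is $(\chi,1)$ for $\gq \in S$ and $(1,\chi)$ for $\gq \in S'$.
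\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{Ord}, the action $\chi^{-1}\rho$ of $\cD_\gp$ on $T_\gp$ factors through the procyclic group $\cD_\gp/\cI_\gp$. An eigenvector of a topological generator spans a $\cD_\gp$-stable line in $T_\gp \otimes \ov{\Q}_2$. By Proposition \ref{Key}, this line is stable under $\Lambda$ and so under $G_K$.

Since $\rho$ and $\chi$ are unramified at odd primes and have pro-2 image, the same holds for $\lambda$ and $\lambda'$. Their images are infinite, because $\lambda(\Frob_v)$ and $\lambda'(\Frob_v) = \Nm v/\lambda(\Frob_v)$ have absolute value $(\Nm v)^{1/2}$. This proves (i).

The only constituents of $T \otimes \ov{\Q}_2$ under $\cI_\gq$ are $\chi$ and 1, by Lemma \ref{Ord}. This gives the partition, and $\gp$ is in $S$ by construction. If $S'$ were empty, $\lambda'$ would factor through the narrow class group, contradicting (i).
\end{proof}

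\begin{theo} \label{Main}
Let $K$ satisfy Hypothesis {\bf K} and let $\bfD(\gp)$ hold for some $\gp$. In each of the following cases, there is no non-zero prosaic abelian scheme over $\cO$.
\begin{enumerate}[{\rm i)}]
\item $K^\gp = K$, with any number of primes over $2$.
\item There are two primes $\gq$ over $2$ and $\bfT(\gq)$ holds for at least one of them.
\item There are three primes $\gq$ over $2$ and $\bfT(\gq)$ holds for each of them.
\end{enumerate}
\end{theo}

\begin{proof}
Suppose that there is one, and apply Proposition \ref{Char}. The characters $\lambda$ and $\lambda'$ cut out infinite abelian 2-extensions of $K$, whose ramified finite primes are those in $S$ and $S'$, respectively. So $\bfT(\gq)$ fails whenever $S$ or $S'$ equals $\{\gq\}$. With two primes over 2, both sets are singletons. With three, one of them is. This settles (ii) and (iii).

For (i), the images under $\lambda'$ of the inertia groups at finite primes generate $\Z_2^\times$. The pro-2 group $\lambda'(G_K)/\Z_2^\times$ is then a quotient of the narrow class group, so it is trivial. We may therefore reduce $\lambda'$ modulo 4. The resulting character $G_K \to (\Z/4\Z)^\times$ agrees with that of $K(\sqrt{-1})/K$ on $\cI_\gq$ for $\gq$ in $S'$, and is unramified at all other finite primes. Hence its conductor divides $4\infty$. It is non-trivial because $S'$ is not empty, and it is unramified at $\gp$. Thus $K^\gp \ne K$.
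\end{proof}

\begin{Rem}
If 2 is prime in $\cO$, then $K^\gp = K$ by Hypothesis {\bf K}. So case (i) contains Theorems 6.2, 6.4(i) and 6.5(i) of \cite{BK}. Case (ii) contains their Theorem 6.4(ii). Case (iii) contains their Theorem 6.5(ii), without the assumption that a second prime over 2 does not split in $K^\gp$.
\end{Rem}

\section{Some class field theory} \label{CFT}

The character $\lambda$ gives more than we have used. Combined with a count of units like that of \cite[Prop.~5.6]{BK}, it removes the tower condition in most cases. Let $K$ have degree $n$, with $r_1$ real and $r_2$ complex places. Write $d_\gq = \fdeg{K_\gq}{\Q_2}$ and $U_\gq = \cO_\gq^\times$, and let $\Nm_\gq$ be the norm from $K_\gq$ to $\Q_2$.

\begin{theo} \label{Degrees}
Assume $\bfD(\gp)$. If there is a non-zero prosaic abelian scheme over $\cO$, then $K$ is totally complex, $d_\gp = \frac{n}{2}-1$ and $d_\gq = 1$ for some $\gq \ne \gp$. In particular, there are at least three primes over $2$.
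\end{theo}

\begin{proof}
Take $\lambda$ and $S$ from Proposition \ref{Char}. Under local reciprocity, $\chi$ corresponds on $U_\gq$ to $u \mapsto \Nm_\gq(u)^{-1}$. So for $\alpha \in K^\times$ prime to 2, global reciprocity for $\lambda$ reads
\begin{equation} \label{Recip}
\prod_{\gq \in S} \Nm_\gq(\alpha) = \pm \prod_{v \text{ odd}} \lambda(\Frob_v)^{v(\alpha)}.
\end{equation}
The sign comes from the real places and is $+$ if $r_1=0$. Taking $\alpha = 3$ and comparing absolute values, we find that $\sum_{\gq \in S} d_\gq = \frac{n}{2}$.

If $u \in \cO^\times$ is not a square, then $K(\sqrt{u})/K$ has discriminant dividing 4, so $u$ is not a square in $K_\gp$ by $\bfD(\gp)$. Thus the $\F_2$-space $\cO^\times/\cO^{\times 2}$, of dimension $r_1+r_2 = \frac{n+r_1}{2}$, injects into $U_\gp/U_\gp^2$, of dimension $d_\gp+1$.

Suppose that $S = \{\gp\}$, so that $d_\gp = \frac{n}{2}$. As $K_\gp/\Q_2$ is unramified, the norm maps $U_\gp/U_\gp^2$ onto $\Z_2^\times/\Z_2^{\times 2}$, with kernel of dimension $\frac{n}{2}-1$. By \eqref{Recip}, $\Nm_\gp(u) = \pm 1$ for all $u \in \cO^\times$. Hence $\frac{n+r_1}{2} \le \frac{n}{2}$ and $r_1 = 0$. But then $\Nm_\gp(u) = 1$ for all $u$, giving the absurd inequality $\frac{n}{2} \le \frac{n}{2}-1$.

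So $S$ contains another prime and $\frac{n+r_1}{2} \le d_\gp+1 \le \frac{n}{2}$. It follows that $r_1=0$, $d_\gp = \frac{n}{2}-1$ and $S = \{\gp,\gq\}$ with $d_\gq=1$. A third prime lies in $S'$.
\end{proof}

We turn to the test for all abelian schemes over $\cO$ to be prosaic. By Theorem \ref{Fontaine}, it suffices that $\cF/K$ be a 2-extension. The rest of this section condenses the arguments of \cite[\S\S 2, 3, 5]{BK}, and is included so that the whole criterion is proved here.

\begin{Not}
Let $L_1$ be the maximal abelian extension of $K$ in $\cF$, let $L_2$ be that of $L_1$, and let $\cF_2$ be the maximal 2-extension of $K$ in $\cF$. For a number field $M$, let $P_M$ be the product of its primes over 2 and $R_M$ its ray class group modulo $\infty P_M^2$.
\end{Not}

\begin{lem} \label{TwoPart}
Every abelian $2$-extension of $K$ in $\cF$ is elementary. If $\bfD(\gp)$ holds and $E = K^\gp$, then $\cF_2/E$ is elementary abelian and is the class field of the $2$-part of $R_E$.
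\end{lem}

\begin{proof}
At a prime over 2 in a finite 2-extension, the lower ramification groups satisfy $G_0 = G_1$, so $G^\beta = G_2$ for $\beta$ slightly larger than 1. The vanishing of $G^\beta$ for all $\beta>1$ thus amounts to $G_2 = 1$, and it makes the inertia group $G_1/G_2$ elementary abelian. As the narrow class number is odd, the group of an abelian 2-extension of $K$ is generated by inertia groups at finite primes. This proves the first claim.

Let $H$ be the class field of the 2-part of $R_E$ and let $L \supseteq E$ be a finite 2-extension of $K$ in $\cF$. By Lemma \ref{Decomp}, the inertia field of $\gp$ in $L$ is cyclic over $K$. It is elementary by the first claim, so it equals $E$. Hence $\Gal(L/E)$ is an inertia group and is elementary abelian. Its groups $G_2$ vanish, since the lower numbering passes to subgroups, so $L \subseteq H$.

Conversely, $H$ is a 2-extension of $K$ unramified at odd primes. Each of its groups $G_2$ is a $G^\beta$ with $\beta > 1$, so it acts trivially on $E \subseteq \cF$. It therefore equals the corresponding group for $H/E$, which is trivial. Thus $H \subseteq \cF_2$.
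\end{proof}

\begin{lem} \label{OddPart}
Let $L/M$ be an elementary abelian $2$-extension of number fields, unramified at odd primes. Assume that $R_N$ is a $2$-group for each intermediate field $N$ with $\fdeg{N}{M} \le 2$. Then $L$ has no cyclic extension of odd prime degree $\ell$ unramified at odd primes.
\end{lem}

\begin{proof}
The group $\Gal(L/M)$ acts by commuting involutions on the $\F_\ell$-space of characters $G_L \to \Z/\ell\Z$ unramified at odd primes. If this space is not zero, it contains a common eigenvector $\theta$. The stabilizer of $\theta$ is $\Gal(L/N)$, with $\fdeg{N}{M} \le 2$. The field cut out by $\theta$ is Galois over $N$. Its group is a central extension of a 2-group by $\Z/\ell\Z$, hence a direct product. So $N$ has a cyclic extension of degree $\ell$ that is unramified at odd primes and tame over 2. Then $\ell$ divides $\vv{R_N}$, a contradiction.
\end{proof}

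\begin{prop} \label{Test}
Assume $\bfD(\gp)$ and put $E = K^\gp$. Suppose that $R_M$ is a $2$-group for $M=K$ and for each quadratic extension $M$ of $K$ in $L_1$. Then $L_2 = \cF_2$ and $\fdeg{L_2}{E} = \vv{R_E}$. Furthermore, $\cF = L_2$ in each of the following cases.
\begin{enumerate}[{\rm i)}]
\item $\fdeg{\cF}{L_2} < 9$.
\item $\fdeg{\cF}{L_2} < 60$ and $L_2 = L_1$.
\item $\fdeg{\cF}{L_2} < 60$ and $R_N$ is a $2$-group for each quadratic extension $N$ of $E$ in $L_2$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\Gal(L_1/K) \simeq R_K$ is an elementary 2-group by Lemma \ref{TwoPart}. Lemma \ref{OddPart} for $L_1/K$ then gives $L_2 \subseteq \cF_2$. The reverse inclusion holds because $\cF_2$ is abelian over $E \subseteq L_1$. Since $\fdeg{E}{K} \le 2$, the group $R_E$ is a 2-group and Lemma \ref{TwoPart} gives the degree.

Let $\Gamma = \Gal(\cF/K)$, so that its second derived group is $\Gamma'' = \Gal(\cF/L_2)$. By maximality of $\cF_2$, the largest abelian 2-quotient of $\Gamma''$ is trivial. In case (i), $\Gamma''$ is therefore cyclic of order 1, 3, 5 or 7. Its automorphism group is abelian, so $\Gamma'$ centralizes it. Then $\Gamma'$ is the direct product of $\Gamma''$ and the abelian 2-group $\Gamma'/\Gamma''$, whence $\Gamma'' = 1$. (Compare \cite[Cor.~3.2]{Sch1}.)

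In the other cases, $\Gamma''$ is solvable, so it is enough to see that it is perfect. In case (ii), this follows from $\Gamma'=\Gamma''$. In case (iii), Lemma \ref{OddPart} for $L_2/E$ shows that $\Gamma''$ has no quotient of odd prime order either.
\end{proof}

\section{What becomes of the computations?} \label{Comp}

\begin{cor} \label{Final}
Suppose that $K$ satisfies the hypotheses of Theorem {\rm \ref{Main}} and of Proposition {\rm \ref{Test}}, including one of the three cases in each. Then $K$ and all its subfields are Fontaine fields.
\end{cor}

\begin{proof}
By Proposition \ref{Test} and Theorem \ref{Fontaine}, every abelian scheme over $\cO$ is prosaic, so it is zero by Theorem \ref{Main}. For subfields, use base change.
\end{proof}

Every field accepted by the algorithm of \cite[\S 7]{BK} satisfies these hypotheses. Steps {\bf 1}, {\bf 2} and {\bf 5} check those of Theorem \ref{Main}. Steps {\bf 1}, {\bf 3}, {\bf 4}, {\bf 7} and {\bf 8} check those of Proposition \ref{Test}, using the upper bound on $\fdeg{\cF}{\Q}$ that \cite{Odl} provides under GRH. Corollary \ref{Final} therefore covers all 26847 fields found by Brumer and Kramer. That count is the result of their machine computation, which we have not repeated.

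\begin{Rem}
The algorithm can now be shortened. Step {\bf 6} is superfluous. By Theorem \ref{Degrees}, the tower test in step {\bf 5} is never needed for two primes over 2. For three primes, it is needed only if $K$ is totally complex with local degrees $\frac{n}{2}-1$, $1$ and $\frac{n}{2}$. Finally, a field satisfying $\bfD(\gp)$ need not be rejected for having more than three primes over 2, provided that $K^\gp = K$ or the conclusion of Theorem \ref{Degrees} fails for it.
\end{Rem}

\end{document}
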